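\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\D^{\mathrm{b}}}
\newcommand{\DTors}{\D^{\mathrm{Tors}}}
\newcommand{\DQgr}{\D_{\mathrm{Qgr}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\RHom}{\RR\uHom}
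\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\w}{\widetilde}
\newcommand{\ce}{\coloneqq}

\begin{document}

\title{Serre duality for dg-algebras by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brown-Sridhar's Serre Duality Theorem for the noncommutative space associated to a dg-algebra. Local duality is replaced by a single truncation of the dual module, after which both sides of the theorem can be read off from one graded component. The argument needs only a pre-balanced dualizing dg-module, so it applies directly to every Gorenstein dg-algebra. As an application, we obtain a finiteness theorem for derived global sections.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$, and write $V^*$ for the dual of a $\kk$-vector space $V$. For a coherent sheaf $\mathcal{F}$ on a smooth projective variety $X$ of dimension $n$, Serre duality provides isomorphisms
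$$
H^j(X, \mathcal{F}) \cong \Ext^{n-j}(\mathcal{F}, \omega_X)^*.
$$
Yekutieli-Zhang \cite[Theorem 4.2]{YZ} carried this statement over to the noncommutative projective schemes of Artin-Zhang \cite{AZ}, for Noetherian connected graded algebras with a balanced dualizing complex. Another noncommutative version is due to J\o rgensen \cite{Jo}. Brown-Sridhar \cite{BS} extended Yekutieli-Zhang's theorem to dg-algebras, and Brown-Soto Levins-Sridhar \cite{BSS} then determined which dg-algebras satisfy its hypothesis. Our subject is the proof of this extension.

Let $A$ be a dg-algebra as in Setup~\ref{setup}. Its noncommutative space is the quotient $\DQgr(A)$ of the derived category $\D(A)$ by the objects with torsion cohomology. An object $M \in \D(A)$ has an image $\w{M}$ in the quotient, and $\RR^j\Gamma(\w{M})$ plays the role of sheaf cohomology; see Section~\ref{sec:qgr} for the definitions.

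\begin{thm}[\cite{BS} Theorem 1.3]
\label{thm:BS}
Suppose $A$ is as in Setup~\ref{setup} and $R$ is a balanced dualizing dg-module for $A$. Then $\RR^j\Gamma(\w{M}) \cong \Ext^{-j-1}(\w{M}, \w{R})^*$ for every $M \in \Db(A)$ and every $j \in \Z$.
\end{thm}

The proof in \cite{BS} goes through local cohomology. It identifies local cohomology with an adjoint functor, proves a local duality theorem using bimodule resolutions, and then expresses both sides of the theorem as colimits and compares them \cite[Proposition 3.1, Theorem 3.11, and Section 4]{BS}. We need none of these steps. The balanced hypothesis enters our proof only through the isomorphism $\RHom_A(\kk, R) \cong \kk$, which we deduce from the definition in Proposition~\ref{prop:prebalanced}. Theorem~\ref{thm:BS} is therefore a case of the following statement:

\begin{thm}
\label{thm:main}
Suppose $A$ is as in Setup~\ref{setup} and $R$ is a dualizing dg-module for $A$ with $\RHom_A(\kk, R) \cong \kk$. For every $j \in \Z$, there is an isomorphism of finite dimensional vector spaces
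$$
\RR^j\Gamma(\w{M}) \cong \Ext^{-j-1}(\w{M}, \w{R})^*
$$
that is natural in $M \in \Db(A)$.
\end{thm}

The idea is to choose a good representative of $\w{M}$. We dualize $M$ into $R$, keep only the positive internal degrees, and dualize back. The result is a dg-module $Y$ with $\w{Y} \cong \w{M}$ for which
$$
\RR^j\Gamma(\w{Y}) \cong H^j(Y)_0 \quad \text{and} \quad \Ext^{-j-1}(\w{Y}, \w{R}) \cong (H^j(Y)_0)^*.
$$
Both formulas come from one elementary criterion for a space of morphisms to be unchanged in the quotient (Proposition~\ref{prop:window}). We use no result of \cite{BS} or \cite{BSS}. The outside inputs are standard facts about derived categories, namely $K$-injective resolutions and the calculus of fractions.

The technique of truncating a module and its dual is due to Orlov \cite[Lemmas 2.3 and 2.4]{Or}, who used it to study singularity categories of graded Gorenstein algebras; it was adapted to dg-algebras in \cite{BSOrlov}. The formulation closest to ours is that of Iyama-Yang \cite[Section 2.2]{IY}. For a graded Gorenstein ring, they identify the bounded quotient category with the category of complexes that, together with their duals, vanish in low internal degrees. Our $Y_{\ge 0}$ is a complex of this kind, and Proposition~\ref{prop:window} is a variant of the full faithfulness in their result. The principle that a duality against a subcategory descends to the quotient with a shift by $-1$ appears in work of Amiot \cite[Section 1]{Am}. Our contribution is to show that these truncations yield Theorem~\ref{thm:BS} directly.

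\subsection*{Overview of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the two truncation functors. In Section~\ref{sec:balanced}, we extract what we need from the balanced hypothesis. Theorems~\ref{thm:BS} and~\ref{thm:main} are proved in Section~\ref{sec:serre}, and Section~\ref{sec:app} contains the application to derived global sections.

\section{Preliminaries}
\label{sec:prelim}

Our conventions are those of \cite{BS}. Vector spaces are bigraded, $V = \bigoplus_{i,j} V_i^j$, with $i$ the internal degree and $j$ the cohomological degree. The two shifts are $V(m)_i^j = V_{i+m}^j$ and $V[m]_i^j = V_i^{j+m}$. Differentials preserve the internal degree and raise the cohomological degree by one.

\subsection{Dg-algebras and their derived categories}

\begin{setup}
\label{setup}
Throughout, $A$ is a differential bigraded $\kk$-algebra with $A_0 = A_0^0 = \kk$ and with $A_i^j = 0$ whenever $i < 0$ or $j > 0$. We assume that $H^0(A)$ is Noetherian and that $H(A)$ is a finitely generated $H^0(A)$-module, on both sides.
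\end{setup}

Let $\D(A)$ be the derived category of right dg-$A$-modules. As in \cite[Remarks 2.6]{BS} and \cite[Section 2.1]{BSS}, $\Db(A)$ consists of the objects whose total cohomology is finitely generated over $H(A)$, or equivalently over $H^0(A)$. Such an object has only finitely many nonzero cohomology modules. We write
$$
\Ext^j_A(X, Z) \ce \Hom_{\D(A)}(X, Z[j]) = H^j(\RHom_A(X,Z))_0,
$$
and $\Ext^*_A(X,Z) = 0$ means that this vanishes for all $j$. We say $X$ \emph{lives in degrees} $\ge d$ if $H(X)_i = 0$ for $i < d$, and similarly for other ranges of internal degrees. We call $X$ \emph{torsion} if each element of $H(X)$ is killed by $H^0(A)_{\ge n}$ for some $n$. The torsion objects form a thick subcategory $\DTors(A)$.

\subsection{Truncations}

A dg-module $X$ has dg-submodules $X_{\ge d} \ce \bigoplus_{i \ge d} X_i$ and $\sigma^{\le n}X \ce (\cdots \to X^{n-1} \to \ker \partial^n \to 0)$. Both constructions preserve quasi-isomorphisms. They therefore define functors on $\D(A)$, each with a natural map to the identity. The quotient $X/X_{\ge d}$ is always torsion. We will use the following standard facts, over $A^{\op}$ as well as over $A$.

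\begin{remarks}
\label{rem:trunc}
Let $X, Z \in \D(A)$.
\begin{enumerate}
\item If $X \in \Db(A)$, then $X_{\ge d} \in \Db(A)$, and $X/X_{\ge d}$ has finite dimensional cohomology. This holds because $H(X)$ is a Noetherian graded $H^0(A)$-module.
\item The algebra $A$ acts on $X_i = X_{\ge i}/X_{\ge i+1}$ through $\kk$, so $X_i$ is isomorphic in $\D(A)$ to a direct sum of cohomological shifts of $\kk(-i)$. Thus, if $H(X)$ is finite dimensional, then $X$ is an iterated extension of objects $\kk(-i)[-j]$, one for each member of a bihomogeneous basis of $H(X)$.
\item If $X$ lives in degrees $\ge d$ and $Z$ lives in degrees $< d$, then $\Ext^*_A(X,Z) = 0$. Indeed, by naturality, any map $X \cong X_{\ge d} \to Z[j]$ factors through $Z_{\ge d}[j] \cong 0$. The same argument with $\sigma^{\le n}$ shows that, if $Z \in \Db(A)$ and $j$ is fixed, then $\Ext^j_A(\sigma^{\le n}X, Z) = 0$ for $n \ll 0$.
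\end{enumerate}
\end{remarks}

\section{Balanced dualizing dg-modules}
\label{sec:balanced}

\begin{dfn}[cf. \cite{BS} Definition 3.8]
\label{def:dualizing}
A dg-$A$-$A$-bimodule $R$ is \emph{dualizing} if the functors
$$
D \ce \RHom_A(-, R) \quad \text{and} \quad D^{\op} \ce \RHom_{A^{\op}}(-, R)
$$
interchange $\Db(A)$ and $\Db(A^{\op})$, and the biduality maps $M \to D^{\op}DM$ and $N \to DD^{\op}N$ are isomorphisms for all $M \in \Db(A)$ and $N \in \Db(A^{\op})$.
\end{dfn}

In this case, $D$ and $D^{\op}$ are inverse anti-equivalences between $\Db(A)$ and $\Db(A^{\op})$, and $R \cong D^{\op}A$ lies in $\Db(A)$. The definition in \cite{BS} requires biduality for certain tensor products too, which we will not need.

Let $R \to I$ be a $K$-injective resolution over $A$. The derived torsion of $R$ is the dg-submodule
$$
\RR\Gamma_\m(R) \ce \colim_{d \to \infty} \uHom_A(A/A_{\ge d}, I) = \{x \in I : xA_{\ge d} = 0 \text{ for some } d\} \subseteq I,
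$$
and $\RR\Gamma_{\m^{\op}}(R)$ is defined in the same way over $A^{\op}$. A dualizing dg-module is \emph{balanced} if both of these are isomorphic to $\uHom_\kk(A, \kk)$ in the derived category of bimodules \cite[Definition 3.13]{BS}. We use only the resulting isomorphism $\RR\Gamma_\m(R) \cong \uHom_\kk(A, \kk)$ in $\D(A)$.

Borrowing a term of Yekutieli \cite[Section 4]{Ye}, we call a dualizing dg-module \emph{pre-balanced} if $D\kk \cong \kk$. Biduality then gives $D^{\op}\kk \cong \kk$ as well. For ordinary graded algebras, the next statement goes back to the same source.

\begin{prop}
\label{prop:prebalanced}
Every balanced dualizing dg-module $R$ is pre-balanced.
\end{prop}

\begin{proof}
Since $I$ is $K$-injective, a morphism $\kk(i)[j] \to R$ in $\D(A)$ is represented by a map of dg-modules $\kk(i)[j] \to I$ \cite[Theorem 10.1.13]{Yebook}. The image of this map is killed by $A_{\ge 1}$, so it lies in $\RR\Gamma_\m(R)$. The inclusion $\RR\Gamma_\m(R) \subseteq I$ therefore induces a surjection on cohomology
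$$
H\RHom_A(\kk, \RR\Gamma_\m(R)) \longrightarrow H\RHom_A(\kk, R) = H(D\kk).
$$
By adjunction, the source is $H\RHom_A(\kk, \uHom_\kk(A, \kk)) \cong \kk$. The target is nonzero because $D^{\op}D\kk \cong \kk$. Hence $H(D\kk) \cong \kk$, and so $D\kk \cong \kk$ by Remarks~\ref{rem:trunc}(2).
\end{proof}

\section{Serre duality}
\label{sec:serre}

\subsection{Morphisms in the quotient category}
\label{sec:qgr}

Set $\DQgr(A) \ce \D(A)/\DTors(A)$, denote the quotient functor by $M \mapsto \w{M}$, and put $\Ext^j(\w{M}, \w{N}) \ce \Hom_{\DQgr(A)}(\w{M}, \w{N}[j])$. The derived global sections functor $\RR\Gamma_*$ is defined as the right adjoint of the quotient functor, which exists by \cite[Proposition 3.3]{BSOrlov}. By definition and adjunction,
\begin{equation}
\label{eqn:sections}
\RR^j\Gamma(\w{M}) \ce H^j(\RR\Gamma_*(\w{M}))_0 = \Ext^j_A(A, \RR\Gamma_*(\w{M})) \cong \Ext^j(\w{A}, \w{M}).
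\end{equation}
To compute such groups, we start with a routine d\'evissage.

\begin{lem}
\label{lem:devissage}
Let $T \in \DTors(A)$ and $Z \in \Db(A)$. If $\Ext^*_A(\kk(-i), Z) = 0$ for every $i$ with $H(T)_i \ne 0$, then $\Ext^*_A(T, Z) = 0$.
\end{lem}

\begin{proof}
The class $\mathcal{C}$ of dg-modules $X$ with $\Ext^*_A(X, Z) = 0$ is closed under quasi-isomorphisms, cohomological shifts, cones, and direct sums. It therefore contains every $X$ with an exhaustive filtration $0 = F^0 \subseteq F^1 \subseteq \cdots$ whose successive quotients lie in $\mathcal{C}$, by the telescope sequence $0 \to \bigoplus F^r \to \bigoplus F^r \to X \to 0$.

We apply this twice. First, view $H^p(T)$ as a dg-module via $A \to H^0(A)$, and let $F^r$ be its submodule of elements killed by $H^0(A)_{\ge r}$. The quotients are direct sums of modules $\kk(-i)$ with $H(T)_i \ne 0$, so $H^p(T) \in \mathcal{C}$. Second, filter $T/\sigma^{\le n}T$ by the submodules $\sigma^{\le n+r}T/\sigma^{\le n}T$. The quotients are quasi-isomorphic to shifts of the $H^p(T)$, so $T/\sigma^{\le n}T \in \mathcal{C}$. Thus $\Ext^j_A(T, Z) \cong \Ext^j_A(\sigma^{\le n}T, Z)$ for all $n$, and the latter vanishes for $n \ll 0$ by Remarks~\ref{rem:trunc}(3).
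\end{proof}

\begin{prop}
\label{prop:window}
Suppose $X \in \D(A)$ lives in degrees $\ge d$, and $Z \in \Db(A)$ satisfies $\Ext^*_A(\kk(-i), Z) = 0$ for all $i \ge d$. Then the map $\Ext^j_A(X, Z) \to \Ext^j(\w{X}, \w{Z})$ is bijective for all $j$.
\end{prop}

\begin{proof}
We use the calculus of fractions \cite[Chapter II]{Ve}. Every morphism $\w{X} \to \w{Z}[j]$ has the form $fs^{-1}$, where $s \colon X' \to X$ has torsion cone and $f \colon X' \to Z[j]$. Moreover, a morphism $g \colon X \to Z[j]$ vanishes in the quotient if and only if $gs = 0$ for some such $s$. In both statements we may precompose with $X'_{\ge d} \to X'$, whose cone is torsion, and so assume that $X'$ lives in degrees $\ge d$. The cone of $s$ is then torsion and lives in degrees $\ge d$. By Lemma~\ref{lem:devissage}, composition with $s$ is a bijection $\Ext^j_A(X, Z) \to \Ext^j_A(X', Z)$. Hence $f = gs$ for some $g$, which proves surjectivity, and $gs = 0$ forces $g = 0$, which proves injectivity.
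\end{proof}

\subsection{Proof of the duality theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
$$
N \ce (DM)_{\ge 1} \in \Db(A^{\op}) \quad \text{and} \quad Y \ce D^{\op}N \in \Db(A),
$$
so that $DY \cong N$. The quotient $DM/N$ has finite dimensional cohomology. Since $D^{\op}\kk \cong \kk$, so does $D^{\op}(DM/N)$, by Remarks~\ref{rem:trunc}(2). The map $M \cong D^{\op}DM \to Y$ therefore has torsion cone, and $\w{M} \cong \w{Y}$.

We first compute $\RR^j\Gamma(\w{M})$. For $i \ge 0$, the module $N$ lives in degrees $\ge 1$ while $\kk(i)$ lives in degrees $\le 0$. Applying $D$ and Remarks~\ref{rem:trunc}(3), we find
\begin{equation}
\label{eqn:vanishing}
\Ext^*_A(\kk(-i), Y) \cong \Ext^*_{A^{\op}}(N, \kk(i)) = 0 \quad \text{for } i \ge 0.
\end{equation}
Proposition~\ref{prop:window} with $(X, Z, d) = (A, Y, 0)$, together with \eqref{eqn:sections}, now gives
\begin{equation}
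\label{eqn:left}
\RR^j\Gamma(\w{M}) \cong \Ext^j(\w{A}, \w{Y}) \cong \Ext^j_A(A, Y) = H^j(Y)_0.
\end{equation}

Next, we compute $\Ext^{-j-1}(\w{M}, \w{R})$. The hypothesis $D\kk \cong \kk$ says that $\Ext^p_A(\kk(-i), R)$ is $\kk$ for $i = p = 0$ and is zero otherwise. In particular, $\Ext^*_A(Y/Y_{\ge 0}, R) = 0$ by Lemma~\ref{lem:devissage}. We also have $\Ext^*_A(Y, R) \cong H(N)_0 = 0$, and so $\Ext^*_A(Y_{\ge 0}, R) = 0$. It follows that
\begin{equation}
\label{eqn:right}
\Ext^{-j-1}(\w{M}, \w{R}) \cong \Ext^{-j-1}_A(Y_{\ge 1}, R) \cong \Ext^{-j}_A(Y_0, R) \cong (H^j(Y)_0)^*.
\end{equation}
The first isomorphism is Proposition~\ref{prop:window} with $(X, Z, d) = (Y_{\ge 1}, R, 1)$. The second is the connecting map for $0 \to Y_{\ge 1} \to Y_{\ge 0} \to Y_0 \to 0$. For the third, view a class in $H^j(Y)_0$ as a map $\kk \to Y_0[j]$. Composition gives a pairing $\Ext^{-j}_A(Y_0, R) \times H^j(Y)_0 \to \Ext^0_A(\kk, R) \cong \kk$, which is perfect because $Y_0$ is a finite direct sum of cohomological shifts of $\kk$.

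Since $H^j(Y)_0$ is finite dimensional, \eqref{eqn:left} and \eqref{eqn:right} give the desired isomorphism. The map $M \to Y$ is functorial in $M$, and each step is natural in $Y$ once a basis of $\Ext^0_A(\kk, R)$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BS}]
Combine Proposition~\ref{prop:prebalanced} and Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
\label{ex:gorenstein}
Suppose $A$ is Gorenstein \cite[Definition 2.7]{BS}. This means that the bimodule $A$ satisfies Definition~\ref{def:dualizing} and that $\RHom_A(\kk, A) \cong \kk(a)[-n]$ for some integers $a$ and $n$. Then $A(-a)[n]$ is pre-balanced, so Theorem~\ref{thm:main} gives
$$
\RR^j\Gamma(\w{M}) \cong \Ext^{n-1-j}(\w{M}, \w{A(-a)})^* \quad \text{for all } M \in \Db(A).
$$
In \cite[Example 4.7]{BS}, this formula is derived for graded commutative $A$ using minimal injective resolutions, and for general $A$ conditionally on \cite[Conjecture 3.22]{BS}. Neither is needed here.
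\end{example}

\section{Application to derived global sections}
\label{sec:app}

The module $Y$ computes derived global sections in all nonnegative internal degrees at once. This recovers parts (1) and (3) of \cite[Theorem 5.1]{BS}, where $A$ is assumed both to be Gorenstein and to have a balanced dualizing dg-module. Either assumption alone suffices, by Example~\ref{ex:gorenstein} and Proposition~\ref{prop:prebalanced}.

\begin{cor}
If $A$ has a pre-balanced dualizing dg-module, then $\RR\Gamma_*(\w{M})_{\ge i} \in \Db(A)$ for all $M \in \Db(A)$ and $i \in \Z$.
\end{cor}

\begin{proof}
After twisting $M$, we may take $i = 0$. Let $Y$ be as in the proof of Theorem~\ref{thm:main}. On $H^j(-)_\ell$, the unit $Y \to \RR\Gamma_*(\w{Y})$ induces the map $\Ext^j_A(A(-\ell), Y) \to \Ext^j(\w{A(-\ell)}, \w{Y})$. For $\ell \ge 0$, this is bijective by \eqref{eqn:vanishing} and Proposition~\ref{prop:window}. Hence $\RR\Gamma_*(\w{M})_{\ge 0} \cong Y_{\ge 0}$, which lies in $\Db(A)$.
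\end{proof}

\end{document}
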